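\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\def\D{\mathbb D}\def\E{\mathbb E}\def\F{\mathbb F}\def\G{\mathbb G}
\def\H{\mathbb H}\def\J{\mathbb J}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\R{\mathbb R}\def\T{\mathbb T}\def\1{\mathbf 1}\def\eps{\varepsilon}
\def\Fc{\mathcal F}\def\Gc{\mathcal G}\def\Hc{\mathcal H}\def\Pc{\mathcal P}
\def\Tc{\mathcal T}\def\Yc{\mathcal Y}\def\Pf{\mathfrak P}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\title{Second Order BSDEs with Jumps:\\ a universal jump integrand for measurable data}
\author{Claude}
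\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness for second order BSDEs with jumps (2BSDEJs) with Borel data, where one integrand of the compensated jump measure serves for a whole non-dominated family of semimartingale laws with absolutely continuous characteristics. This answers, for such laws, the aggregation question left open by Possama\"i, Rodrigues and Saplaouras. The integrand is a vertical difference of the value function, and the non-decreasing process is optional instead of predictable. This change cannot be avoided. For translation invariant families, the usual formulation is solvable for bounded lower semicontinuous terminal conditions, but it may have no solution for an upper semicontinuous one.
\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) go back to Bismut \cite{bis} in the linear case and to Pardoux and Peng \cite{pp} in the Lipschitz case. Tang and Li \cite{tl} added a Poisson random measure to the noise, and with it a third unknown $U$, the integrand of the compensated jump measure. Soner, Touzi and Zhang \cite{stz} introduced second order BSDEs, which must hold under every measure of a non-dominated family $\Pc$, up to a minimal non-decreasing process. Kazi-Tani, Possama\"i and Zhou \cite{kpz1,kpz2} combined the two extensions in the equation
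\[
Y_t=\xi+\int_t^Tf^\P_s(Y_s,Z_s,U_s)ds-\int_t^TZ_sdB^{c,\P}_s-\int_t^T\!\!\int_EU_s(x)\widetilde\mu^\P(ds,dx)+K^\P_T-K^\P_t,\quad \P\in\Pc,
\]
where $K^\P$ is predictable and $(Y,Z,U)$ does not depend on $\P$. Their main result \cite[Theorem 4.1]{kpz2} states wellposedness when $f$ is uniformly continuous in the path and $\xi$ is a limit of bounded uniformly continuous functions.

For continuous paths, Possama\"i, Tan and Zhou \cite{ptz} removed this regularity. With jumps, the most general results are due to Possama\"i, Rodrigues and Saplaouras \cite{prs1,prs2}. They allow measurable data and general semimartingales, but obtain one integrand $U^\P$ for each measure. They report in \cite{prs2} that the aggregation of the family $(U^\P)$, asserted in \cite{kpz2} and in \cite{dmz}, lacks a rigorous proof. They discuss the obstruction, doubt that aggregation is possible in general, and leave open whether other methods could achieve it. The question matters because optimal feedback controls are functions of $U$, and a control that depends on the unknown law cannot be implemented.

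Our aim is to settle this question when the characteristics are absolutely continuous. Let $V$ be the pathwise value function, \emph{before} any regularization in time, and let $\omega\oplus_tx$ be the path which follows $\omega$ before $t$, jumps by $x$ at $t$, and then stays constant. We set
\begin{equation}\label{U}
U_t(\omega,x):=V_t(\omega\oplus_tx)-V_t(\omega\oplus_t0).
\end{equation}
Our results are the following.
\begin{itemize}
\item For Borel data, the 2BSDEJ has a unique solution $(Y,Z,U)$ independent of $\P$, with $U$ given by \eqref{U}, once $K^\P$ is allowed to jump together with $B$ (Theorem \ref{main}). We use no more integrability than \cite{kpz2}. The diffusion may degenerate, and no moments of the jumps are required.
\item We characterize when $K^\P$ is predictable (Proposition \ref{crit}). For translation invariant families, this holds for a class of data that contains the one of \cite{kpz2} and all bounded lower semicontinuous terminal conditions (Theorem \ref{lsc}).
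\item With $K^\P$ predictable, existence fails already for $f=0$ and $\xi$ the indicator of a compact set (Theorem \ref{cex}). This confirms the doubt of \cite{prs2} for their formulation.
\end{itemize}
The obstruction is that the right limit $Y$ of $V$ at a jump time already reflects the law used just after the jump. Hence $U^\P\le U$, possibly strictly. The main step, Proposition \ref{key}, shows that the predictable non-decreasing part of $Y$ is large enough to pay for replacing $U^\P$ by $U$, both in the stochastic integral and inside the generator.

The construction of $Y$ and $Z$ in Sections \ref{s41} and \ref{s42} follows \cite{stz,ptz,prs1,prs2} and is not new. We prove it because we need it at stopping times of the raw filtration. Vertical perturbations are due to Dupire \cite{dup}, and Bouchard and Tan \cite{bt} used them for quasi-sure decompositions of concave functionals. The difference between $V$ and its right limit was studied by Nutz and Soner \cite{ns}. Giving up predictability to obtain an integrand common to many measures is the idea of the optional decomposition \cite{kra,nutz}.

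Two limits of scope should be noted. Unlike \cite{prs1,prs2}, we do not treat fixed times of discontinuity. Like \cite{ptz,prs1}, we describe $\Pc$ by stability properties, and we do not claim that the particular family of \cite{kpz2} has them. Remark \ref{repair} deals with that family.

Section \ref{s2} introduces the probability measures, and Section \ref{s3} formulates the equation. Section \ref{s4} proves wellposedness. Section \ref{s5} studies the predictability of $K^\P$ and gives an application to robust control. The Appendix contains the proofs of two technical lemmas.

\section{Preliminaries on probability measures}\label{s2}

\subsection{The stochastic basis}

Let $\Omega$ be the Skorohod space of c\`adl\`ag paths $\omega:[0,T]\to\R^d$ with $\omega_0=0$. Let $B$ be the canonical process, $\F=(\Fc_t)$ its raw filtration, $E:=\R^d\setminus\{0\}$, and $\mu$ the jump measure of $B$. We denote by $\Tc$ the set of $[0,T]$-valued $\F$-stopping times, and put $\T:=\{jT2^{-n}:0\le j\le2^n,\ n\ge0\}$. The time $\tau^n_j\in\Tc$ is that of the $j$-th jump of norm larger than $1/n$, or $T$ if there is none. These times exhaust the jumps of $B$. We define
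\[
\omega^t:=\omega-\omega_{\cdot\wedge t},\qquad \omega\otimes_t\tilde\omega:=\omega_{\cdot\wedge t}+\tilde\omega^t,\qquad \omega\oplus_tx:=\omega\1_{[0,t)}+(\omega_{t-}+x)\1_{[t,T]},
\]
so that $\omega\oplus_t\Delta\omega_t=\omega_{\cdot\wedge t}$. By Galmarino's test \cite[IV.100]{dm}, for $\tau\in\Tc$ we have $\Fc_\tau=\sigma(\tau,B_{\cdot\wedge\tau})$, and $\tau(\omega')=\tau(\omega)$ whenever $\omega'=\omega$ on $[0,\tau(\omega)]$.

A map on $(0,T]\times\Omega\times E$ is \emph{predictable} if it is measurable for the product of the $\F$-predictable $\sigma$-field and $\mathcal B(E)$. It is \emph{universally predictable} if it is measurable for the universal completion of this product. The map $(t,\omega,x)\mapsto(t,\omega\oplus_tx)$ is predictable, as one sees on each coordinate.

Let $\Pf$ be the set of laws under which $B$ is a semimartingale with absolutely continuous characteristics, for the truncation $x\1_{\{|x|\le1\}}$. For $\tau\in\Tc$, let $\P^{\tau,\omega}$ be the conditional law of $B^\tau$ given $\Fc_\tau$. We use two results of Neufeld and Nutz. First, $\Pf$ is Borel, and the differential characteristics $\theta^\P_t=(b^\P_t,\widehat a_t,\nu^\P_t)$ can be chosen Borel in $(\P,t,\omega)$, predictable for each $\P$, and with $\widehat a$ independent of $\P$ \cite[Theorem 2.6]{nn1}. Second \cite[Theorem 3.1]{nn2}, for $\P\in\Pf$ and $\P$-a.e.\ $\omega$, we have $\P^{\tau,\omega}\in\Pf$ and
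\begin{equation}\label{char}
\theta_s^{\P^{\tau,\omega}}(\tilde\omega)=\theta^\P_s(\omega\otimes_\tau\tilde\omega)\quad\text{for }ds\otimes\P^{\tau,\omega}\text{-a.e. }(s,\tilde\omega)\text{ with }s>\tau(\omega).
\end{equation}

Under $\P\in\Pf$, stochastic calculus is done in the usual augmentation $\F^\P$ of $\F$. We write $\E^\P_\tau$ for the conditional expectation given $\Fc^\P_\tau$. \emph{It must be distinguished from} $\E^\P[\,\cdot\,|\Fc_\tau]$. We denote by $B^{c,\P}$ the continuous martingale part of $B$, and put
\[
\widetilde\mu^\P:=\mu-\nu^\P_t(dx)dt,\qquad I^\P(z,u):=z\cdot B^{c,\P}+u*\widetilde\mu^\P.
\]
We write $u*\nu^\P$ for the integral against $\nu^\P_t(dx)dt$. A universally predictable function agrees with a predictable one outside a predictable set that is null for $\P\otimes\mu$, and it is integrated through this version. The jump times of $B$ are totally inaccessible, so a predictable c\`adl\`ag process does not jump at them.

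\subsection{The family of measures}

For each $(t,\omega)$ we are given a non-empty set $\Pc(t,\omega)=\Pc(t,\omega_{\cdot\wedge t})\subset\Pf$ of laws under which $B=0$ on $[0,t]$. We put $\Pc:=\Pc(0,0)$ and impose the conditions of Nutz and van Handel \cite{nvh}.

\begin{Assumption}\label{aP}
{\rm(i)} The set $\{(t,\omega,Q):Q\in\Pc(t,\omega)\}$ is analytic.

{\rm(ii)} If $\P\in\Pc$ and $\tau\in\Tc$, then $\P^{\tau,\omega}\in\Pc(\tau(\omega),\omega)$ for $\P$-a.e.\ $\omega$.

{\rm(iii)} If moreover $(Q_\omega)$ is an $\Fc_\tau$-measurable kernel with $Q_\omega\in\Pc(\tau(\omega),\omega)$ for $\P$-a.e.\ $\omega$, then the law of $\omega\otimes_\tau\tilde\omega$ under $\P(d\omega)Q_\omega(d\tilde\omega)$ belongs to $\Pc$.
\end{Assumption}

For example, let $\Theta$ be a non-empty Borel set of L\'evy triplets, and let $\Pc_\Theta(t)$ consist of the laws in $\Pf$ which vanish on $[0,t]$ and have characteristics in $\Theta$ afterwards. This family satisfies Assumption \ref{aP}, by the two results above and \cite[Theorem 2.1]{nn2}.

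We denote by $\Pc(\tau,\P)$ and $\Pc(t+,\P)$ the sets of $\P'\in\Pc$ which agree with $\P$ on $\Fc_\tau$ and on $\Fc_{t+}$ respectively, with $\Fc_{T+}:=\Fc_T$. A set is polar if it is null for all $\P\in\Pc$. The filtration $\G=(\Gc_t)$ is the right-continuous version of the universal completion of $\F$, augmented by the polar sets. It is contained in the usual augmentation of $\F$ under any countable mixture of elements of $\Pc$. In particular, the measures of $\Pc(t+,\P)$ agree on $\Gc_t$.

\section{Preliminaries on 2BSDEJs}\label{s3}

\subsection{The non-linear generator}

The data are a Borel function $\xi:\Omega\to\R$ and a real function $f_t(\omega,y,z,u,\theta)$, defined for L\'evy triplets $\theta=(b,a,\nu)$ and $u\in L^2(\nu)$. We fix $L\ge1$ and $\delta\in(0,1)$, and let $\Gamma(\nu)$ be the convex set of functions $\gamma:E\to[\delta-1,L]$ with $\|\gamma\|_{L^2(\nu)}\le L$.

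\begin{Assumption}\label{af}
{\rm(i)} We have $f_t(\omega,\cdot)=f_t(\omega\oplus_t0,\cdot)$. If $(t,\omega,y,z,\theta)$ depends measurably on a parameter, and $u$ is jointly measurable in this parameter and $x$, then $f_t(\omega,y,z,u,\theta)$ is measurable in the parameter.

{\rm(ii)} For all values of the arguments,
\[
f_t(\omega,y,z,u,\theta)-f_t(\omega,y',z',u',\theta)\le L|y-y'|+L|a^{1/2}(z-z')|+\sup_{\gamma\in\Gamma(\nu)}\int_E\gamma\,(u-u')\,d\nu.
\]
\end{Assumption}

This is the usual comparison condition \cite{roy}. It follows from the Lipschitz conditions of \cite{kpz2} when $\int(1\wedge|x|^2)d\nu$ is bounded over the triplets in use; one may set $f=0$ on the other triplets. We put $f^\P_t(y,z,u):=f_t(B,y,z,u,\theta^\P_t)$ and $f^{\P,0}_t:=f^\P_t(0,0,0)$.

The supremum in (ii) has a measurable maximizer. Indeed, let $w:=u-u'$. The function $\gamma_c:=(\delta-1)\vee(cw)\wedge L$ maximizes $\gamma w-\gamma^2/(2c)$ pointwise, so it suffices to take the largest $c\in(0,\infty]$ with $\|\gamma_c\|_{L^2(\nu)}\le L$. Take a convex combination of the maximizers for $w$ and $-w$, and use difference quotients in $y$ and $z$. Along predictable arguments, we obtain
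\begin{equation}\label{lin}
f^\P(y,z,u)-f^\P(y',z',u')=\lambda(y-y')+\beta^\top\widehat a(z-z')+\int_E\gamma\,(u-u')\,d\nu^\P,
\end{equation}
with predictable coefficients satisfying $|\lambda|\le L$, $|\widehat a^{1/2}\beta|\le L$ and $\gamma\in\Gamma(\nu^\P)$.

Let $\Xi^\P_t:=|\xi|+\int_t^T|f^{\P,0}_s|ds$ and $\Xi^\P:=\Xi^\P_0$. The next condition is implied by the integrability conditions of \cite{kpz2}.

\begin{Assumption}\label{ai}
For some $\kappa\in(1,2]$,
\[
\sup_{\P\in\Pc}\E^\P\Big[\esup_{0\le t\le T}\ \esup_{\P'\in\Pc(t+,\P)}\E^{\P'}_t\big[(\Xi^{\P'})^\kappa\big]^{2/\kappa}\Big]<\infty.
\]
\end{Assumption}

Taking $t=T$ shows that $\sup_\P\E^\P[(\Xi^\P)^2]<\infty$. Assumptions \ref{aP}, \ref{af} and \ref{ai} are in force from now on. Constants $C$ never depend on $\P$.

\subsection{The spaces and norms}

For $\P\in\Pf$, the spaces $\D^2(\P)$, $\H^2(\P)$ and $\J^2(\P)$ consist respectively of the c\`adl\`ag $\F^\P$-adapted processes $Y$, the predictable processes $Z$, and the predictable functions $U$ for which
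\[
\E^\P\Big[\sup_t|Y_t|^2\Big],\qquad \E^\P\Big[\int_0^T|\widehat a_t^{1/2}Z_t|^2dt\Big],\qquad \E^\P\big[U^2*\nu^\P_T\big]
\]
are finite. The space $\mathbb M^2(\P)$ consists of the square integrable martingales, null at $0$, which are orthogonal to all $I^\P(z,u)$ with $(z,u)\in\H^2(\P)\times\J^2(\P)$. Every square integrable martingale null at $0$ is uniquely of the form $I^\P(z,u)+N$ with $N\in\mathbb M^2(\P)$ \cite[III.4.24]{js}. The subscript ``loc'' denotes localization.

The spaces $\D^2$, $\H^2$ and $\J^2$ are defined by taking the supremum over $\P\in\Pc$ of the three quantities above. Here $Y$ is c\`adl\`ag and $\G$-adapted, $Z$ is $\G$-predictable, and $U$ is universally predictable. The space $\J^2_{\rm loc}$ consists of the universally predictable $U$ with $U^2*\nu^\P_T<\infty$, $\P$-a.s., for all $\P\in\Pc$.

Finally, $\mathbb I(\P)$ is the set of non-decreasing optional processes
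\[
K=A+D*\mu,\qquad \E^\P[K_T]<\infty,
\]
where $A$ is predictable, c\`adl\`ag, non-decreasing and null at $0$, and $0\le D\in\J^2_{\rm loc}(\P)$. Such a process is predictable if and only if $D=0$. At a jump time $\tau\in\Tc$ of $B$, the jump $\Delta K_\tau=D_\tau(\Delta B_\tau)$ is $\Fc_\tau$-measurable.

\subsection{Formulation}

We consider the 2BSDEJ
\begin{multline}\label{eq}
Y_t=\xi+\int_t^Tf^\P_s(Y_s,Z_s,U_s)ds-\int_t^TZ_sdB^{c,\P}_s-\int_t^T\!\!\int_EU_s(x)\widetilde\mu^\P(ds,dx)\\
-(N^\P_T-N^\P_t)+K^\P_T-K^\P_t,\qquad 0\le t\le T,\ \P\text{-a.s.}
\end{multline}

\begin{Definition}
A triple $(Y,Z,U)\in\D^2\times\H^2\times\J^2_{\rm loc}$ is a solution if, for every $\P\in\Pc$, equation \eqref{eq} holds for some $N^\P\in\mathbb M^2_{\rm loc}(\P)$ and $K^\P\in\mathbb I(\P)$, and if for all $\P\in\Pc$, $t\in[0,T]$ and $\tau\in\Tc$,
\begin{align}
\einf_{\P'\in\Pc(t+,\P)}\E^{\P'}_t\big[K^{\P'}_T-K^{\P'}_t\big]&=0,\quad\P\text{-a.s.},\label{min1}\\
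\einf_{\P'\in\Pc(\tau,\P)}\Delta K^{\P'}_\tau&=0,\quad\P\text{-a.s. on }\{\Delta B_\tau\neq0\}.\label{min2}
\end{align}
\end{Definition}

Condition \eqref{min1} is the usual minimum condition. Condition \eqref{min2} is void when the $K^\P$ are predictable. The martingale $N^\P$ vanishes when $\P$ has the representation property, as in \cite{kpz2}. Our definition therefore extends the one of \cite{kpz2}. Uniqueness is understood under each $\P$: up to indistinguishability for $Y$, $dt\otimes\P$-a.e.\ for $\widehat a^{1/2}Z$, and $\P\otimes\mu$-a.e.\ for $U$.

\subsection{Standard BSDEJs}

Fix $\P\in\Pf$ and drop it from the notation. A generator $g$ is \emph{standard} if it is predictable, satisfies \eqref{lin}, and $\int_0^T|g^0_t|dt\in L^2$, where $g^0:=g(0,0,0)$. A \emph{supersolution} is a tuple $(X,z,u,N,k)$ with $X\in\D^2(\P)$, $(z,u,N)\in(\H^2\times\J^2\times\mathbb M^2)_{\rm loc}(\P)$, $k$ predictable, c\`adl\`ag, non-decreasing and null at $0$, and
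\[
dX_t=-g_t(X_t,z_t,u_t)dt+dI(z,u)_t+dN_t-dk_t.
\]
It is a \emph{solution} if $k=0$. The following lemma is classical (see \cite{peng,roy,bpt,pr}), and we recall its proof in the Appendix. Stopping times in it are those of $\F^\P$.

\begin{Lemma}\label{bsde}
Let $g$ and $g'$ be standard.

{\rm(a)} Every supersolution satisfies
\[
\E\big[I(z,u)_T^2+N_T^2+k_T^2\big]\le C\,\E\Big[\sup_tX_t^2+\Big(\int_0^T|g^0_t|dt\Big)^2\Big].
\]

{\rm(b)} For $\eta\in L^2(\Fc^\P_\tau)$, there is a unique solution $\Yc^g(\tau,\eta)$ with generator $g\1_{[0,\tau]}$ and terminal value $\eta$. It is the limit of the Picard iterates.

{\rm(c)} Let $X$ be a supersolution for $g$, let $(y,z,u)$ be a solution for $g'$, and let $\sigma\le\tau$. Then
\[
X_\sigma-y_\sigma=\E_\sigma\Big[M_\tau(X_\tau-y_\tau)+\int_{(\sigma,\tau]}M_s\big(dk_s+(g-g')_s(y_s,z_s,u_s)ds\big)\Big].
\]
Here $M_\sigma=1$ and $dM=M_-(\lambda\,dt+dI(\beta,\gamma))$, with coefficients as in \eqref{lin}. Moreover $M>0$ and $\E_\sigma[\sup_{s\ge\sigma}M_s^q]\le C_q$ for every $q\in\R$.

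{\rm(d)} If $\tau\le\tau_n\le\tau+\eps_n$ with $\eps_n\to0$, and $(\eta_n)$ is bounded in $L^2$, then $\Yc^g_\tau(\tau_n,\eta_n)-\E_\tau[\eta_n]\to0$ in $L^2$.

{\rm(e)} If $X\in\D^2(\P)$ and $X_s\ge\Yc^g_s(t,X_t)$ for all $s\le t$, then $X$ is the first component of a supersolution.
\end{Lemma}

Part (c) gives the comparison theorem. Applied with H\"older's inequality, and with $y=0$, $g'=g-g^0$ for the second bound, it also gives for $q>1$
\begin{equation}\label{est}
|\Yc^g_\sigma(\tau,\eta)-\Yc^g_\sigma(\tau,\eta')|^q\le C\E_\sigma\big[|\eta-\eta'|^q\big],\qquad |\Yc^g_\sigma(\tau,\eta)|^q\le C\E_\sigma\Big[\Big(|\eta|+\int_\sigma^\tau|g^0_s|ds\Big)^q\Big].
\end{equation}
For $\P\in\Pc$ we write $\Yc^\P$ when $g=f^\P$, and we put $y^\P:=\Yc^\P(T,\xi)$. The next lemma shows where the raw filtration enters.

\begin{Lemma}\label{raw}
Let $\tau\in\Tc$.

{\rm(a)} Every supersolution satisfies $u_\tau(\Delta B_\tau)=\E[\Delta X_\tau|\Fc_\tau]$ on $\{\Delta B_\tau\ne0\}$.

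{\rm(b)} For $\eta\in L^2(\Fc^\P_\tau)$, we have $\Yc^g(\tau,\eta)=\Yc^g(\tau,\E[\eta|\Fc_\tau])$ on $[0,\tau)$.
\end{Lemma}

\begin{proof}
(a) On $\{\Delta B_\tau\ne0\}$ we have $\Delta X_\tau=u_\tau(\Delta B_\tau)+\Delta N_\tau$, and the first term is $\Fc_\tau$-measurable. Let $h$ be bounded and Borel, and put
\[
\chi_t(\omega,x):=h(t,\omega\oplus_tx)\1_{\{\tau(\omega\oplus_tx)=t\}}.
\]
This function is predictable. By Galmarino's test, $\chi_t(\Delta B_t)=h(\tau,B_{\cdot\wedge\tau})\1_{\{t=\tau\}}$ at the jump times of $B$. Hence $\chi\in\J^2(\P)$, and the orthogonality of $N$ and $\chi*\widetilde\mu$ reads $\E[h(\tau,B_{\cdot\wedge\tau})\Delta N_\tau\1_{\{\Delta B_\tau\ne0\}}]=0$.

(b) Let $\eta':=\eta-\E[\eta|\Fc_\tau]$ and $N':=\eta'\1_{[\tau,T]}$. For $H\in\Fc^\P_s$, the set $H\cap\{s<\tau\le t\}$ is in $\Fc_\tau$ up to a null set, so $N'$ is a martingale. It has finite variation, and $\E[\eta'\chi_\tau(\Delta B_\tau)\1_{\{\Delta B_\tau\ne0\}}]=0$ for $\chi\in\J^2(\P)$. Thus $N'-N'_0\in\mathbb M^2(\P)$. Adding $N'$ to the solution with terminal value $\E[\eta|\Fc_\tau]$ gives the solution with terminal value $\eta$.
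\end{proof}

We finally relate \eqref{eq} to supersolutions. Let $K=A+D*\mu$ and write $D*\mu=D*\widetilde\mu+D*\nu$. Then $(Y,Z,U,N,K)$ satisfies \eqref{eq} if and only if $Y_T=\xi$ and $(Y,Z,U-D,N,k)$ is a supersolution for $f^\P$, where
\begin{equation}\label{conv}
k:=A+D*\nu+\int_0^\cdot\big(f^\P_s(Y_s,Z_s,U_s)-f^\P_s(Y_s,Z_s,U_s-D_s)\big)ds=A+\big((1+\gamma)D\big)*\nu.
\end{equation}
The last equality is \eqref{lin}. Since $\delta\le1+\gamma\le1+L$, the process $k$ is non-decreasing and
\begin{equation}\label{equiv}
\delta\,\E_t[K_T-K_t]\le\E_t[k_T-k_t]\le(1+L)\,\E_t[K_T-K_t].
\end{equation}

\section{Existence and uniqueness}\label{s4}

This section proves our main result. The value function $V$ is defined in \eqref{V} below, and \eqref{U} is read as $0$ when one of its terms is infinite.

\begin{Theorem}\label{main}
Under Assumptions \ref{aP}, \ref{af} and \ref{ai}, the 2BSDEJ \eqref{eq} has a unique solution $(Y,Z,U)\in\D^2\times\H^2\times\J^2_{\rm loc}$. The function $U$ is given by \eqref{U}, and
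\begin{equation}\label{rep}
Y_t=\esup_{\P'\in\Pc(t+,\P)}y^{\P'}_t,\quad\P\text{-a.s., for all }\P\in\Pc\text{ and }t\in[0,T].
\end{equation}
If in addition $\sup_\P\E^\P[(\Xi^\P)^p]<\infty$ for some $p>2$, then $U\in\J^2$ and $\sup_\P\E^\P[(K^\P_T)^2]<\infty$.
\end{Theorem}

\subsection{The value function}\label{s41}

For $\pi=(t,\omega,Q)\in[0,T]\times\Omega\times\Pf$, we define the shifted data
\[
\xi^\pi:=\xi(\omega\otimes_tB),\qquad f^\pi_s:=f_s(\omega\otimes_tB,\cdot,\theta^Q_s)\1_{\{s>t\}},\qquad\Xi^\pi:=|\xi^\pi|+\int_t^T|f^\pi_s(0,0,0)|ds.
\]
If $\Xi^\pi\in L^2(Q)$, let $y^\pi$ be the solution under $Q$ with these data, and put $J(\pi):=\E^Q[y^\pi_t]$. Otherwise put $J(\pi):=-\infty$. The value function is
\begin{equation}\label{V}
V_t(\omega):=\sup_{Q\in\Pc(t,\omega)}J(t,\omega,Q).
\end{equation}
Note that $V_t(\omega)=V_t(\omega_{\cdot\wedge t})$ and $V_T=\xi$. The next lemma is proved in the Appendix; compare with \cite{ptz,prs1}.

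\begin{Lemma}\label{meas}
{\rm(a)} The function $J$ is Borel.

{\rm(b)} If $J(\pi)>-\infty$ and $t\le\tau\in\Tc$, then $\E^Q[y^\pi_\tau|\Fc_\tau](\tilde\omega)=J(\tau(\tilde\omega),\omega\otimes_t\tilde\omega,Q^{\tau,\tilde\omega})$ for $Q$-a.e.\ $\tilde\omega$.

{\rm(c)} If $\sigma\le\tau$ in $\Tc$, $\P\in\Pc$ and $\eta\in L^2(\Fc_\tau,\P)$, then $\E^{\P'}[\Yc^{\P'}_\sigma(\tau,\eta)|\Fc_\sigma]$ is the same for all $\P'\in\Pc(\tau,\P)$.
\end{Lemma}

We shall use measurable selection in the following form. Let $G(t,\omega,Q)=G(t,\omega_{\cdot\wedge t},Q)$ be Borel, and put $\overline G_t(\omega):=\sup_{Q\in\Pc(t,\omega)}G(t,\omega,Q)$. By \cite[Propositions 7.47 and 7.50]{bs}, $\overline G$ is upper semianalytic in $(t,\omega)$, hence universally measurable, and there are universally measurable $\eps$-maximizers. Compose one with $(\tau,B_{\cdot\wedge\tau})$, take an $\Fc_\tau$-measurable $\P$-version, and apply Assumption \ref{aP}(iii). For $\P\in\Pc$ and $\tau\in\Tc$, this gives $\P^\eps\in\Pc(\tau,\P)$ such that, a.s.,
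\begin{equation}\label{sel}
G\big(\tau,\cdot,(\P^\eps)^{\tau,\cdot}\big)\ge\overline G_\tau-\eps\ \text{ on }\{\overline G_\tau<\infty\},\qquad G\big(\tau,\cdot,(\P^\eps)^{\tau,\cdot}\big)\ge1/\eps\ \text{ elsewhere}.
\end{equation}
Also, $G(\tau,\cdot,\P^{\tau,\cdot})\le\overline G_\tau$ a.s.\ for every $\P\in\Pc$, by Assumption \ref{aP}(ii). In particular $V$ is universally measurable, so the function $U$ of \eqref{U} is universally predictable.

\begin{Proposition}\label{dpp}
Let $\P\in\Pc$, $\sigma\le\tau$ in $\Tc$, $p\ge2$, and $c_p:=\sup_{\P'\in\Pc}\E^{\P'}[(\Xi^{\P'})^p]$.

{\rm(a)} We have $\E^\P[|V_\tau|^p]\le Cc_p$. For any sequence $(\tau_i)$ in $\Tc$, $\P(\sup_i|V_{\tau_i}|>r)\le Cc_pr^{-p}$.

{\rm(b)} We have $V_\sigma\ge\E^\P[y^\P_\sigma|\Fc_\sigma]$ and $V_\sigma\ge\E^\P[\Yc^\P_\sigma(\tau,V_\tau)|\Fc_\sigma]$.

{\rm(c)} For each $\eps>0$ there is $\P^\eps\in\Pc(\tau,\P)$ with
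\[
\E^{\P^\eps}[y^{\P^\eps}_\tau|\Fc_\tau]\ge V_\tau-\eps,\qquad \E^{\P^\eps}[y^{\P^\eps}_\sigma|\Fc_\sigma]\ge\E^\P[\Yc^\P_\sigma(\tau,V_\tau)|\Fc_\sigma]-C\eps.
\]
\end{Proposition}

\begin{proof}
The first inequality in (b) follows from Lemma \ref{meas}(b) and Assumption \ref{aP}(ii). Take $\P^\eps$ as in \eqref{sel} for $G=J$, and put $\eta^\eps:=\E^{\P^\eps}[y^{\P^\eps}_\tau|\Fc_\tau]$. Then $\eta^\eps\le V_\tau$, $\eta^{1/n}\to V_\tau$ a.s., and $\E^\P[|\eta^\eps|^p]\le Cc_p$ by \eqref{est}. Fatou's lemma gives the first bound in (a). For the second, choose $H_i\in\Fc_{\tau_i}$ a.s.\ equal to $\{|V_{\tau_i}|>r\}$, and apply the first bound to the stopping time $\min_{i\le n}(\tau_i\1_{H_i}+T\1_{H_i^c})$.

Since $c_2<\infty$, $V_\tau$ is finite, and so $V_\tau-\eps\le\eta^\eps\le V_\tau$. The flow property, Lemma \ref{raw}(b) on $\{\sigma<\tau\}$, the tower property on $\{\sigma=\tau\}$, and Lemma \ref{meas}(c) give
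\[
V_\sigma\ge\E^{\P^\eps}[y^{\P^\eps}_\sigma|\Fc_\sigma]=\E^{\P^\eps}[\Yc^{\P^\eps}_\sigma(\tau,\eta^\eps)|\Fc_\sigma]=\E^\P[\Yc^\P_\sigma(\tau,\eta^\eps)|\Fc_\sigma].
\]
The remaining claims follow from \eqref{est}.
\end{proof}

\subsection{Construction of $Y$ and $Z$}\label{s42}

\begin{Lemma}
Outside a polar set, the restriction of $V$ to $\T$ is bounded and has left and right limits at every point.
\end{Lemma}

\begin{proof}
Fix $\P\in\Pc$. Boundedness follows from Proposition \ref{dpp}(a). Let $0=t_0<\dots<t_m=T$ be in $\T$. On each $[t_i,t_{i+1}]$, apply Lemma \ref{bsde}(c) to $X=\Yc^\P(t_{i+1},V_{t_{i+1}})$, $y=0$ and $g'=f^\P-f^{\P,0}$. Concatenate the coefficients, and define $\Q$ by $d\Q/d\P:=\mathcal E(I^\P(\beta,\gamma))_T$. This density and its inverse have all moments bounded independently of the partition. The density process has no fixed jump, so its value at $t_i$ is $\Fc_{t_i}$-measurable up to a null set. Proposition \ref{dpp}(b) and $|\lambda|\le L$ then give
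\[
\E^\Q[V_{t_{i+1}}-V_{t_i}|\Fc_{t_i}]\le C\,\E^\Q\Big[(t_{i+1}-t_i)|V_{t_{i+1}}|+\int_{t_i}^{t_{i+1}}|f^{\P,0}_s|ds\,\Big|\,\Fc_{t_i}\Big].
\]
The number $\mathsf u$ of upcrossings of $[a,b]$ by $(V_{t_i})$ satisfies
\[
(b-a)\mathsf u\le\sum_i\1_{H_i}(V_{t_{i+1}}-V_{t_i})+(V_T-a)^-
\]
for some events $H_i$ in the completion of $\Fc_{t_i}$. By Proposition \ref{dpp}(a), $\E^\Q[\mathsf u]\le C_{a,b}$. Hence $\E^\P[\sqrt{\mathsf u}]^2\le\E^\Q[\mathsf u]\,\E^\P[d\P/d\Q]$ is bounded independently of the partition, which proves the claim.
\end{proof}

We set $Y_t:=\lim_{r\in\T,\,r\downarrow t,\,r>t}V_r$ for $t<T$, with $Y_t:=0$ on the polar set, and $Y_T:=\xi$. This process is c\`adl\`ag and $\G$-adapted. For $\tau\in\Tc$, let $\tau_{(n)}\in\Tc$ be the first point $jT2^{-n}$ strictly after $\tau$, or $T$ if $\tau=T$. Then $V_{\tau_{(n)}}\to Y_\tau$ a.s. This sequence is bounded in $L^2(\P)$, so it converges in $L^1(\P)$ and $Y_\tau\in L^2(\P)$. We introduce the loss of value immediately after $\tau$,
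\[
\ell^\P_\tau:=V_\tau-\E^\P[Y_\tau|\Fc_\tau],\qquad\text{which satisfies }\E^\P[(\ell^\P_\tau)^2]\le C.
\]

\begin{Lemma}\label{loss}
Let $\P\in\Pc$ and $\sigma\le\tau$ in $\Tc$.

{\rm(a)} We have $\ell^\P_\tau\ge0$.

{\rm(b)} On $\{\sigma<\tau\}$, we have $Y_\sigma\ge\Yc^\P_\sigma(\tau,V_\tau)=\Yc^\P_\sigma(\tau,Y_\tau+\ell^\P_\tau)$.

{\rm(c)} We have $V_t(B\oplus_t0)=Y_{t-}$, $dt\otimes\P$-a.e.
\end{Lemma}

\begin{proof}
(a) Apply Proposition \ref{dpp}(b) between $\tau$ and $\tau_{(n)}$, and let $n\to\infty$ with Lemma \ref{bsde}(d).

(b) The equality is Lemma \ref{raw}(b). Put $\rho_n:=\sigma_{(n)}\wedge\tau$ and $X:=\Yc^\P(\tau,V_\tau)$. By Proposition \ref{dpp}(b),
\[
\1_{\{\sigma<\tau\}}V_{\rho_n}\ge\E^\P[\1_{\{\sigma<\tau\}}X_{\rho_n}|\Fc_{\rho_n}].
\]
The left side tends a.s.\ to $\1_{\{\sigma<\tau\}}Y_\sigma$. Since $\{\sigma<\tau\}=\{\sigma<\rho_n\}$, the variable $\1_{\{\sigma<\tau\}}X_\sigma$ is $\Fc_{\rho_n}$-measurable up to a null set. As $X_{\rho_n}\to X_\sigma$ in $L^2$, the right side tends to $\1_{\{\sigma<\tau\}}X_\sigma$ in $L^2$.

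(c) For all but countably many $t$, we have $Y_t=Y_{t-}$ a.s., and then (a) gives $V_t\ge Y_{t-}$. Since $\Delta B_t=0$ a.s., $V_t=V_t(B\oplus_t0)$ is $\Fc^\P_{t-}$-measurable. Letting $s\uparrow t$ in $Y_s\ge\Yc^\P_s(t,V_t)$ therefore gives $Y_{t-}\ge V_t$. Conclude by Fubini's theorem.
\end{proof}

Taking $\tau=T$ in (b) gives $Y\ge y^\P$. Conversely, let $t<T$ and $r\in\T\cap(t,T]$. Proposition \ref{dpp}(c) provides $\P^\eps\in\Pc(r,\P)\subset\Pc(t+,\P)$ with $\E^{\P^\eps}[y^{\P^\eps}_t]\ge\E^\P[\Yc^\P_t(r,V_r)]-C\eps$. By Lemma \ref{bsde}(d), the last expectation tends to $\E^\P[Y_t]$ as $r\downarrow t$. Thus
\begin{equation}\label{opt}
\inf_{\P'\in\Pc(t+,\P)}\E^{\P'}\big[Y_t-y^{\P'}_t\big]=0.
\end{equation}
This proves \eqref{rep}. By \eqref{est} with $q=\kappa$ and Assumption \ref{ai}, it follows that $Y\in\D^2$.

By Lemma \ref{loss} and comparison, $Y_s\ge\Yc^\P_s(t,Y_t)$ for $s\le t$. Lemma \ref{bsde}(e) then gives a supersolution
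\begin{equation}\label{dec}
(Y,Z^\P,U^\P,N^\P,k^\P)
\end{equation}
for $f^\P$, whose norms are bounded uniformly in $\P$ by Lemma \ref{bsde}(a).

By Karandikar's pathwise integration \cite{kar}, a single $\G$-optional process $[Y,B]$ is the quadratic covariation under all $\P\in\Pc$. Its time derivative is $\widehat aZ^\P$, $dt\otimes\P$-a.e. We put
\[
Z_t:=\widehat a_t^{\,\dagger}\limsup_{n\to\infty}n\big([Y,B]_{(t-1/n)^+}-[Y,B]_{(t-2/n)^+}\big),
\]
where $\dagger$ is the pseudo-inverse and the upper limit is taken componentwise, with value $0$ when it is infinite. Then $Z$ is $\G$-predictable and $\widehat a^{1/2}Z=\widehat a^{1/2}Z^\P$ a.e. Hence $Z\in\H^2$, and we may take $Z^\P=Z$.

\subsection{Construction of $U$}

Fix $\P\in\Pc$, and let $D^\P$ be a real-valued predictable version of $U-U^\P$. Up to evanescence, the exceptional set in Lemma \ref{loss}(c) is contained in a predictable $dt\otimes\P$-null set, which $\mu$ does not charge. For $\tau\in\Tc$, we therefore have $U_\tau(\Delta B_\tau)=V_\tau-Y_{\tau-}$ on $\{\Delta B_\tau\ne0\}$. Together with Lemma \ref{raw}(a), this gives
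\begin{equation}\label{D}
D^\P_\tau(\Delta B_\tau)=\ell^\P_\tau\ge0\quad\text{on }\{\Delta B_\tau\ne0\}.
\end{equation}
Taking $\tau=\tau^n_j$, we see that we may assume $D^\P\ge0$. For a predictable $D'\ge0$ with $(D'+D'^2)*\nu^\P_T<\infty$, put
\[
\Phi(D'):=D'*\nu^\P+\int_0^\cdot\big(f^\P_s(Y_s,Z_s,U^\P_s+D'_s)-f^\P_s(Y_s,Z_s,U^\P_s)\big)ds.
\]
As in \eqref{conv}, $\Phi(D')\ge\delta D'*\nu^\P$.

\begin{Proposition}\label{key}
We have $D^\P\in\J^2_{\rm loc}(\P)$ and $\delta D^\P*\nu^\P_T\le k^\P_T$. The process $A^\P:=k^\P-\Phi(D^\P)$ is non-decreasing.
\end{Proposition}

\begin{proof}
We write $D$ for $D^\P$ and $\nu$ for $\nu^\P$.

\emph{Step 1: finitely many jumps.} Fix $n,m\ge1$ and set
\[
D':=(D\wedge n)\1_{\{|x|>1/n\}}\1_{(0,\tau^n_m]},\qquad S:=D'*\mu\le nm,\qquad X:=Y+S.
\]
The generator $g_t(y,z,u):=f^\P_t(y-S_{t-},z,u)$ is standard. We claim that $X_s\ge\Yc^g_s(t,X_t)$ for $s\le t$.

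Let $\sigma_0:=s$, $\sigma_j:=(s\vee\tau^n_j)\wedge t$ for $1\le j\le m$, and $\sigma_{m+1}:=t$. Let $(\sigma,\tau)$ be any of the pairs $(\sigma_j,\sigma_{j+1})$. The process $S$ is constant on $[\sigma,\tau)$, and $\Delta S_\tau\le\ell^\P_\tau$ by \eqref{D} and Lemma \ref{loss}(a). On $\{\sigma<\tau\}$, comparison and Lemma \ref{loss}(b) yield
\[
\Yc^g_\sigma(\tau,X_\tau)=S_\sigma+\Yc^\P_\sigma(\tau,Y_\tau+\Delta S_\tau)\le S_\sigma+\Yc^\P_\sigma(\tau,Y_\tau+\ell^\P_\tau)\le X_\sigma.
\]
On $\{\sigma=\tau\}$ the two ends are equal. The claim follows by backward induction on $j$, using the flow property and comparison.

By Lemma \ref{bsde}(e), there is a supersolution $(X,z,u,N,k)$ for $g$. On the other hand, \eqref{dec} gives
\[
dX=-f^\P(Y,Z,U^\P)dt+d(D'*\nu)-dk^\P+dI^\P(Z,U^\P+D')+dN^\P.
\]
The canonical decomposition of $X$ is unique, and so is the orthogonal decomposition of its martingale part. Hence $z=Z$ and $u=U^\P+D'$. Comparing the finite variation parts gives $k=k^\P-\Phi(D')$. This process is therefore non-decreasing.

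\emph{Step 2: integrability.} Step 1 gives $\delta D'*\nu_T\le k^\P_T$. Letting $m\to\infty$ and then $n\to\infty$, we obtain $\delta D*\nu_T\le k^\P_T$. In particular $D*\mu_T$ is integrable. For $j\ge1$, let $\rho_j$ and $\rho^n_j$ be the first times at which $D*\mu$ and $(D\1_{\{|x|>1/n\}})*\mu$ reach $j$, capped at $T$. The second process is $\F$-adapted and has finitely many jumps on every path, so $\rho^n_j\in\Tc$. Since $\rho_j\le\rho^n_j$, \eqref{D} gives
\[
\E^\P\big[(D^2\1_{\{|x|>1/n\}})*\mu_{\rho_j}\big]\le j^2+\E^\P\big[(\ell^\P_{\rho^n_j})^2\big]\le j^2+C.
\]
Let $n\to\infty$. As $\rho_j=T$ for large $j$, a.s., we conclude that $D\in\J^2_{\rm loc}(\P)$.

\emph{Step 3: the limit.} By \eqref{lin}, $|\Phi(D)-\Phi(D')|\le(1+L)(D-D')*\nu_T$. This tends to $0$ as $m\to\infty$ and then $n\to\infty$. Thus $A^\P$ is a limit of non-decreasing processes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

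\emph{Existence.} By Proposition \ref{key}, $U\in\J^2_{\rm loc}$ and $K^\P:=A^\P+D^\P*\mu\in\mathbb I(\P)$. The process associated with $K^\P$ by \eqref{conv} is $k^\P$, so \eqref{eq} holds.

Let $\P'\in\Pc(t+,\P)$. Apply Lemma \ref{bsde}(c) to $Y$ and $y^{\P'}$ on $[t,T]$, and put $\underline M:=\inf_{[t,T]}M$ and $\zeta:=k^{\P'}_T-k^{\P'}_t$. By H\"older's inequality,
\[
\E^{\P'}[\zeta]^3\le\E^{\P'}[\underline M\zeta]\;\E^{\P'}[\zeta^2]\;\E^{\P'}[\underline M^{-1}]\le C\,\E^{\P'}\big[Y_t-y^{\P'}_t\big].
\]
By \eqref{opt}, the family $(k^\P)$ satisfies \eqref{min1}. By \eqref{equiv}, so does $(K^\P)$.

Next let $\tau\in\Tc$, and take $\P^\eps\in\Pc(\tau,\P)$ from Proposition \ref{dpp}(c). On $\{\Delta B_\tau\ne0\}$, \eqref{D} and $Y\ge y^{\P^\eps}$ give
\[
\Delta K^{\P^\eps}_\tau=\ell^{\P^\eps}_\tau\le V_\tau-\E^{\P^\eps}[y^{\P^\eps}_\tau|\Fc_\tau]\le\eps.
\]
This is \eqref{min2}.

\medskip
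\emph{Square integrability.} Assume that $c_p<\infty$ for some $p>2$. By Proposition \ref{dpp}(a), $\sup_{n,j}|V_{\tau^n_j}|$ is bounded in $L^2(\P)$, uniformly in $\P$. At the jump times of $B$ we have $D^\P(\Delta B)=V-Y+\Delta N^\P$. Hence the largest jump of $D^\P*\mu$ is also uniformly bounded in $L^2(\P)$. With $\rho_j$ as in Step 2 above, the finite number $x:=\E^\P[(D^\P)^2*\mu_{\rho_j}]^{1/2}$ satisfies
\[
x^2\le C\|D^\P*\mu_{\rho_j}\|_{L^2(\P)}\le C\big(x+\delta^{-1}\|k^\P_T\|_{L^2(\P)}\big).
\]
So $x\le C$. Letting $j\to\infty$ gives the last assertion of the theorem.

\medskip
\emph{Uniqueness.} Let $(Y',Z',U')$ be a solution, with processes $K'^{\,\P}=A'^{\,\P}+D'^{\,\P}*\mu$. By \eqref{conv}, $Y'$ is a supersolution under each measure. Hence $Y'\ge y^{\P'}$ under every $\P'$, and $Y'\ge Y$ by \eqref{rep}.

Fix $t<T$ and $\P\in\Pc$. By \eqref{min1}, there are $\P_n\in\Pc(t+,\P)$ such that $\alpha_n:=\E^{\P_n}_t[K'^{\,\P_n}_T-K'^{\,\P_n}_t]$ satisfies $\inf_n\alpha_n=0$, $\P$-a.s. We first find a $\P$-a.s.\ finite variable $W$ with
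\begin{equation}\label{W}
\E^{\P_n}_t\Big[\sup_s|Y'_s|^2+(\Xi^{\P_n}_t)^2\Big]\le W\quad\text{for all }n.
\end{equation}
Choose a Borel function $\zeta$ with $0\le\zeta\le\sup_s|Y'_s|^2$ and equality a.s.\ under every $\P_n$. For $\pi=(r,\omega,Q)$, put $G(\pi):=\E^Q[\zeta(\omega\otimes_rB)+(\Xi^\pi)^2]$. By \eqref{char}, $G(r,\cdot,\P'^{\,r,\cdot})=\E^{\P'}[\zeta+(\Xi^{\P'}_r)^2|\Fc_r]$ for all $\P'\in\Pc$. Therefore $\sup_r\E^\P[\overline G_r]<\infty$, by \eqref{sel} and Fatou's lemma. Moreover, for $t<r\le r_0$,
\[
\E^{\P_n}[\zeta+(\Xi^{\P_n}_{r_0})^2|\Fc_r]\le\overline G_r,\quad\P_n\text{-a.s.}
\]
The variable $W:=\liminf_j\overline G_{t+1/j}$ is $\Gc_t$-measurable and $\P$-integrable. Letting $r\downarrow t$ and then $r_0\downarrow t$ proves \eqref{W}.

Now apply Lemma \ref{bsde}(c) under $\P_n$ to $Y'$ and $y^{\P_n}$, between $t$ and $\sigma:=\inf\{s\ge t:M_s>R\}\wedge T$, where $R\ge1$. We have $M\le(1+L)R$ on $[t,\sigma]$. On $\{\sigma<T\}$ we have $M_\sigma\le M_\sigma^2/R$, and on $\{\sigma=T\}$ we have $Y'_\sigma=y^{\P_n}_\sigma$. The Cauchy--Schwarz inequality, \eqref{equiv}, \eqref{est} and \eqref{W} then give
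\[
Y'_t-Y_t\le Y'_t-y^{\P_n}_t\le(1+L)^2R\,\alpha_n+C\sqrt W/R.
\]
Take the infimum over $n$ and let $R\to\infty$. This shows that $Y'=Y$.

By uniqueness of the decomposition \eqref{dec}, $Z'=Z$ and $U'-D'^{\,\P}=U^\P$ for every $\P$. Let $\tau\in\Tc$ and $\P'\in\Pc(\tau,\P)$. Lemma \ref{raw}(a) gives
\[
U'_\tau(\Delta B_\tau)=\E^{\P'}[\Delta Y_\tau|\Fc_\tau]+\Delta K'^{\,\P'}_\tau\quad\text{on }\{\Delta B_\tau\ne0\}.
\]
The left side is measurable for the universal completion of $\Fc_\tau$, so this identity also holds $\P$-a.s. By \eqref{min2},
\[
U'_\tau(\Delta B_\tau)=\esup_{\P'\in\Pc(\tau,\P)}\E^{\P'}[\Delta Y_\tau|\Fc_\tau]\quad\text{on }\{\Delta B_\tau\ne0\}.
\]
The same formula holds for $U$. Taking $\tau=\tau^n_j$ proves that $U'=U$. \qed

\section{Predictability of $K$ and robust control}\label{s5}

\subsection{Solutions with predictable $K$}

The integrands $U^\P$ of \eqref{dec} are the measure-dependent integrands of the kind considered in \cite{prs2}.

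\begin{Proposition}\label{crit}
The following statements are equivalent.

{\rm(a)} Some universally predictable function equals $U^\P$, $\P\otimes\mu$-a.e., for all $\P\in\Pc$.

{\rm(b)} The 2BSDEJ has a solution for which every $K^\P$ is predictable.

{\rm(c)} For all $\P\in\Pc$ and $\tau\in\Tc$, we have $V_\tau=\E^\P[Y_\tau|\Fc_\tau]$ on $\{\Delta B_\tau\ne0\}$.

\noindent In this case, the function in {\rm(a)} can be taken to be \eqref{U}, and $U\in\J^2$.
\end{Proposition}

\begin{proof}
By \eqref{D}, (c) means that $D^\P=0$ for all $\P$. This implies (a) and the last assertion. If $U'$ is as in (a), then $(Y,Z,U')$ is a solution with $K^\P=k^\P$, since we proved that $(k^\P)$ satisfies \eqref{min1}. So (a) implies (b). Finally, (b) implies $D^\P=0$ by uniqueness.
\end{proof}

\begin{Theorem}\label{lsc}
Assume in addition the following.

{\rm(i)} The sets $\Pc(t,\omega)=\Pc(t)$ do not depend on $\omega$. If $t\le s$ and $Q\in\Pc(t)$, then $Q^{s,\omega}\in\Pc(s)$ for $Q$-a.e.\ $\omega$.

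{\rm(ii)} We have $|f_t(\omega,\cdot)-f_t(\omega',\cdot)|\le\varpi(\|\omega-\omega'\|_\infty)$ for a finite modulus of continuity $\varpi$.

{\rm(iii)} There are bounded Borel functions $\xi_n$, lower semicontinuous for the uniform norm, such that $\eps_n:=\sup_{\P\in\Pc}\|\xi-\xi_n\|_{L^2(\P)}\to0$.

\noindent Then the solution belongs to $\D^2\times\H^2\times\J^2$, and every $K^\P$ is predictable.
\end{Theorem}

Condition (i) holds for the families $\Pc_\Theta$. The data of \cite[Theorem 4.1]{kpz2} satisfy (ii) and (iii), because the Skorohod distance is dominated by the uniform one.

\begin{proof}
Since $\ell^\P_\tau\ge0$, Proposition \ref{crit} reduces the claim to $V_\tau\le Y_\tau$ for all $\tau\in\Tc$.

\emph{Step 1.} Suppose that $\xi$ is bounded and lower semicontinuous. We show that
\begin{equation}\label{rlsc}
\liminf_{s\downarrow t}V_s(\omega)\ge V_t(\omega)\quad\text{for every }t<T\text{ and }\omega\in\Omega.
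\end{equation}
Fix $\pi=(t,\omega,Q)$ with $Q\in\Pc(t)$ and $J(\pi)>-\infty$, and let $s>t$. For $Q$-a.e.\ $\tilde\omega$, (i) and Lemma \ref{meas}(b) give
\[
V_s(\omega)\ge J(s,\omega,Q^{s,\tilde\omega}),\qquad J(s,\omega\otimes_t\tilde\omega,Q^{s,\tilde\omega})=\E^Q[y^\pi_s|\Fc_s](\tilde\omega).
\]
The two BSDEJs here are under the same law. Their data are evaluated on paths at uniform distance $e_s(\tilde\omega):=\sup_{t\le r\le s}|\omega^t_r-\tilde\omega^t_r|$. By Lemma \ref{bsde}(c), $Q$-a.s.,
\[
V_s(\omega)\ge\E^Q[y^\pi_s|\Fc_s]-C\varpi(e_s)-C\,\E^Q\Big[\big((\xi(\omega\otimes_tB)-\xi(\omega\otimes_sB))^+\big)^2\Big|\Fc_s\Big]^{1/2}.
\]
As $s\downarrow t$, we have $\|\omega\otimes_sB-\omega\otimes_tB\|_\infty=e_s\to0$ by right-continuity. The last term tends to $0$ in $L^2(Q)$, by lower semicontinuity and bounded convergence. The first term tends to $y^\pi_t$ in $L^2(Q)$. Thus $\liminf_{s\downarrow t}V_s(\omega)\ge y^\pi_t$, $Q$-a.s. Taking the expectation and then the supremum over $Q$ proves \eqref{rlsc}.

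\emph{Step 2.} In general, let $V^n$ and $y^{n,\P}$ correspond to $\xi_n$. Proposition \ref{dpp} used only $c_2<\infty$, so it applies to them as well. Its parts (b) and (c) give
\[
V_\tau-V^n_\tau\le\eps+\E^{\P^\eps}\big[|y^{\P^\eps}_\tau-y^{n,\P^\eps}_\tau|\,\big|\Fc_\tau\big],
\]
and the symmetric inequality. By \eqref{est}, $\E^\P|V_\tau-V^n_\tau|\le C\eps_n$ for all $\tau\in\Tc$. By \eqref{rlsc} for $V^n$,
\[
V_\tau-Y_\tau\le|V_\tau-V^n_\tau|+\liminf_{m\to\infty}|V^n_{\tau_{(m)}}-V_{\tau_{(m)}}|.
\]
Fatou's lemma yields $\E^\P[(V_\tau-Y_\tau)^+]\le C\eps_n$, which tends to $0$.
\end{proof}

\begin{Remark}\label{repair}
The argument for aggregation in \cite{kpz2} identifies $U^\P$ along the realized jumps, but does not show that the result is predictable. For uniformly continuous data and the family of measures used there, it can be completed directly. By \cite[Lemma 4.1]{kpz2}, $V_r$ is Borel and uniformly continuous in $\omega_{\cdot\wedge r}$, uniformly in $r$. Hence the upper right limit $V^+$ of $V$ along the rationals is Borel and satisfies $V^+_t(\omega)=V^+_t(\omega_{\cdot\wedge t})$. The predictable function $V^+_t(\omega\oplus_tx)-V^+_{t-}(\omega)$ then reproduces the jumps of $V^+$ at the jump times of $B$, so it aggregates the $U^\P$.
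\end{Remark}

\subsection{A counterexample}

Lower semicontinuity cannot be replaced by upper semicontinuity in Theorem \ref{lsc}.

\begin{Theorem}\label{cex}
Let $d=1$, $f=0$, and take the family $\Pc_\Theta$ with $\Theta=\{0\}\times[1,2]\times\{\boldsymbol\delta_1\}$, where $\boldsymbol\delta_1$ is the Dirac mass at $1$. There is a compact set $F\subset\Omega$ such that, for $\xi=\1_F$, the family $(U^\P)$ has no aggregator, either universally predictable or $\G$-predictable. In particular, the 2BSDEJ has no solution with predictable $K^\P$.
\end{Theorem}

\begin{proof}
Let $w$ be a Brownian motion and $\Pi$ an independent Poisson process of intensity $1$. Let $\P_1$ be the law of $w_t+\Pi_t-t$. Let $\P_2$ be the law of $\int_0^t\sqrt{a_s}\,dw_s+\Pi_t-t$, where $a=1$ up to the first jump of $\Pi$ and $a=2$ afterwards. Both laws belong to $\Pc$, and they agree on $\Fc_\tau$ for $\tau:=\tau^2_1$.

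The Borel set $\{\tau<T,\ \widehat a_t=1\text{ for a.e. }t\}$ has $\P_1$-probability $1-e^{-T}$. By inner regularity, it contains a compact set $F$ with $\P_1(F)>0$. For $\xi=\1_F$, \eqref{rep} reads
\[
Y_t=\esup_{\P'\in\Pc(t+,\P)}\P'(F|\Fc_{t+}).
\]
The event $H_t:=\{\int_0^t\widehat a_sds\ne t\}\in\Fc_t$ is disjoint from $F$, so $Y_t=0$ on $H_t$. Under $\P_2$, this event is a.s.\ equal to $\{\tau<t\}$. By right-continuity, $Y_\tau=0$ on $\{\tau<T\}$, $\P_2$-a.s. Under $\P_1$ we have $Y_\tau\ge\E^{\P_1}_\tau[\xi]$. Therefore
\begin{equation}\label{gap}
\E^{\P_1}[Y_\tau\1_{\{\tau<T\}}]\ge\P_1(F)>0=\E^{\P_2}[Y_\tau\1_{\{\tau<T\}}].
\end{equation}
If $U'$ were an aggregator, Lemma \ref{raw}(a) would give
\[
\E^{\P_i}[Y_\tau\1_{\{\tau<T\}}]=\E^{\P_i}\big[(Y_{\tau-}+U'_\tau(1))\1_{\{\tau<T\}}\big],\qquad i=1,2.
\]
Under either measurability assumption, the variable on the right is $(\P_1+\P_2)$-a.s.\ equal to an $\Fc_\tau$-measurable one. Its expectation does not depend on $i$, which contradicts \eqref{gap}.
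\end{proof}

The proof uses only \eqref{rep} and the two laws $\P_1$ and $\P_2$. These are non-degenerate martingale laws of the type constructed in \cite{kpz2}. The failure is therefore not caused by our choice of $\Pc$.

\subsection{Robust control of the jumps}

The optional process $K^\P$ is enough for the application which motivates aggregation. Assume that $\int(1\wedge|x|^2)\nu^Q_t(dx)\le1$ for all the laws of the family. Let $\mathsf A$ be a finite set, and let $\gamma,c:\mathsf A\times E\to\R$ be Borel, with $\gamma\ge\delta-1$, $|\gamma|\le L(1\wedge|x|)$ and $|c|\le1\wedge|x|^2$. A control is a universally predictable function $\alpha_t(\omega,x)$ with values in $\mathsf A$. It multiplies the intensity of the jumps of size $x$ by $1+\gamma(\alpha_t(x),x)$. Its cost under $\P$ is
\[
\mathcal C(\alpha,\P):=\E^\P\Big[\mathcal E\big(\gamma(\alpha)*\widetilde\mu^\P\big)_T\,\big(\xi+c(\alpha)*\nu^\P_T\big)\Big].
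\]

\begin{Proposition}
Let $(Y,Z,U)$ solve the 2BSDEJ with generator
\[
f(u,\nu):=\int_E\min_{\alpha\in\mathsf A}\{\gamma(\alpha,x)u(x)+c(\alpha,x)\}\,\nu(dx).
\]
Let $\alpha^*_t(\omega,x)$ be the first minimizer, in a fixed ordering of $\mathsf A$, of $\gamma(\cdot,x)U_t(\omega,x)+c(\cdot,x)$. Then $\alpha^*$ is a control and
\[
\sup_{\P\in\Pc}\mathcal C(\alpha^*,\P)=\inf_\alpha\sup_{\P\in\Pc}\mathcal C(\alpha,\P)=V_0.
\]
\end{Proposition}

\begin{proof}
Let $g^\alpha(u):=\int(\gamma(\alpha)u+c(\alpha))d\nu^\P$. This generator is standard, and $\mathcal C(\alpha,\P)=\E^\P[\Yc^{g^\alpha}_0(T,\xi)]$. Since $g^\alpha\ge f^\P$, comparison gives $\sup_\P\mathcal C(\alpha,\P)\ge V_0$. For $\alpha^*$ we have $g^{\alpha^*}(U)=f^\P(U)$, so \eqref{eq} also holds with generator $g^{\alpha^*}$. By \eqref{conv} for this generator, $Y$ is a supersolution for $g^{\alpha^*}$. Hence $\mathcal C(\alpha^*,\P)\le\E^\P[Y_0]$, which is at most $V_0$ by Lemma \ref{loss}(a).
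\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{bsde}}

(a) Put $m:=I(z,u)+N$ and $X^*:=\sup_t|X_t|$. After stopping, we may assume that $m$ and $k$ are square integrable. Since $k$ is predictable, $[m,k]$ is a martingale. It\^o's formula for $X^2$ then gives
\[
\E[m_T^2]\le\E\Big[(X^*)^2+2X^*\Big(k_T+\int_0^T|g_s(X_s,z_s,u_s)|ds\Big)\Big].
\]
By the equation and \eqref{lin}, the inner parenthesis has $L^2$-norm at most $C(\|X^*\|_2+\|\int_0^T|g^0_s|ds\|_2+\|m_T\|_2)$. Apply Young's inequality, and remove the stopping by monotone convergence.

(b) Let $\Hc$ be the Hilbert space $L^2(dt\otimes\P)\times\H^2(\P)\times\J^2(\P)$ of predictable triples. Given $(y,z,u)\in\Hc$, freeze $g_s:=g_s(y_s,z_s,u_s)\1_{\{s\le\tau\}}$. Let $\bar X+\int_0^\cdot g_sds$ be the martingale with terminal value $\eta+\int_0^Tg_sds$, and let $(\bar z,\bar u)$ be its integrands. The Picard map sends $(y,z,u)$ to $(\bar X_-,\bar z,\bar u)$. Denote by a hat the difference of the quantities produced by two inputs, and by $\hat m$ the difference of the martingale parts. For $c>1$, It\^o's formula gives
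\begin{equation}\label{contr}
\E\Big[\int_0^Te^{cs}\big(\hat X_s^2ds+d[\hat m]_s\big)\Big]\le\frac1{c-1}\,\E\Big[\int_0^Te^{cs}\hat g_s^2ds\Big].
\end{equation}
For large $c$, the Picard map is thus a contraction for an equivalent norm on $\Hc$.

(c) On $[\delta-1,L]$ we have $(1+\gamma)^q-1-q\gamma\le C_q\gamma^2$. Hence $e^{-Cs}M_s^q$ is a positive supermartingale for a suitable $C$. The maximal inequality for the exponent $2q$ gives the moment bound. The formula follows from \eqref{lin} and the product rule for $M(X-y)$. Indeed, $[M,k]=0$, and the brackets of $M$ with the orthogonal parts are local martingales. The resulting local martingale has an integrable supremum, by (a) and the moment bound.

(d) By \eqref{est} with $q=3/2$, Doob's inequality and (a), the solutions are bounded in $\Hc$. The difference in question is $\E_\tau[\int_\tau^{\tau_n}g_sds]$. Its $L^2$-norm is at most $\|\int_\tau^{\tau_n}|g^0_s|ds\|_2+C\sqrt{\eps_n}$.

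(e) We first have $X_t\ge\Yc^g_t(\tau,X_\tau)$ for every stopping time $\tau\ge t$. For finitely valued $\tau$ this follows by backward induction. For general $\tau$, approximate from above and use (d) and \eqref{est}.

Next repeat the proof of (b) on $[0,T]$, taking for $\bar X+\int_0^\cdot g_sds$ the Snell envelope of $X+\int_0^\cdot g_sds$. This envelope is a c\`adl\`ag supermartingale in $\D^2(\P)$, and its predictable non-decreasing part $\bar k$ satisfies $\int(\bar X_--X_-)d\bar k=0$ \cite{ek}. Therefore $\hat X_-d\hat k\le0$. Since $[\hat m,\hat k]$ is a martingale, \eqref{contr} still holds. The fixed point is a supersolution $\bar X\ge X$ with $\bar X_T=X_T$.

Let $\tau:=\inf\{s\ge t:\bar X_s\le X_s+\eps\}$. The process $\bar k$ is constant on $[t,\tau]$, so
\[
\bar X_t=\Yc^g_t(\tau,\bar X_\tau)\le\Yc^g_t(\tau,X_\tau)+C\eps\le X_t+C\eps.
\]
Hence $\bar X=X$. \qed

\subsection{Proof of Lemma \ref{meas}}

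(a) The set of $\pi=(t,\omega,Q)$ with $\Xi^\pi\in L^2(Q)$ is Borel. On this set, call a family of functions indexed by $\pi$ \emph{Borel} if it has jointly Borel versions. Limits of Borel families, in $Q$-probability or in the norm of $\Hc$, are Borel. Indeed, one selects a rapidly converging subsequence measurably in $\pi$, as in \cite[Lemma 3.2]{nn1}. In particular,
\begin{equation}\label{Bc}
B^{c,Q}=B-(x\1_{\{|x|>1\}})*\mu-\int_0^\cdot b^Q_sds-\lim_{n\to\infty}(x\1_{\{1/n<|x|\le1\}})*\widetilde\mu^Q
\end{equation}
is Borel.

We now choose test functions. Let $\sigma_m$ be the first time $s\ge t$ at which
\[
\int_t^s\Big(|\widehat a_r|+\int_E(1\wedge|x|^2)\nu^Q_r(dx)\Big)dr
\]
reaches $m$, capped at $T$. Consider the processes $\varphi=\1_H\1_{(r,r']\cap(t,\sigma_m]}$, where $r<r'$ are in $\T$ and $H$ belongs to a countable algebra generating $\Fc_r$, these algebras increasing with $r$. The \emph{test triples} are $(\varphi,0,0)$, $(0,\varphi e_i,0)$ and $(0,0,\varphi\1_O)$. Here $(e_i)$ is the canonical basis, and $O$ ranges over a countable ring of sets bounded away from $0$ which generates $\mathcal B(E)$. The test triples form a countable total subset of $\Hc$, restricted to $(t,T]$. They are Borel, and so are their stochastic integrals, by \eqref{Bc}.

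Given $(y,z,u)$, put $\zeta_s:=\xi^\pi+\int_s^Tf^\pi_r(y_r,z_r,u_r)dr$. Its image $(\bar y,\bar z,\bar u)$ under the Picard map is characterized by
\begin{equation}\label{weak}
\big\langle(\bar y,\bar z,\bar u),(\varphi,\psi,\chi)\big\rangle_\Hc=\E^Q\Big[\int_t^T\varphi_s\zeta_sds+\zeta_t\,I^Q(\psi,\chi)_T\Big]
\end{equation}
for all test triples. The relation then holds for all elements of $\Hc$ supported in $(t,T]$. If $(y,z,u)$ is Borel, the right side is Borel in $\pi$, by Assumption \ref{af}(i). Applying the Gram--Schmidt procedure to the test triples shows that $(\bar y,\bar z,\bar u)$ is Borel. Thus the Picard iterates started at $0$ are Borel, and so is their limit. Since $J(\pi)=\E^Q[\zeta_t]$ at the fixed point, $J$ is Borel.

(b) Let $(y,z,u)$ be the fixed point for $\pi$, and put $\pi'(\tilde\omega):=(\tau(\tilde\omega),\omega\otimes_t\tilde\omega,Q^{\tau,\tilde\omega})$. By \eqref{char}, each test triple for $\pi'$, evaluated at the path $B^\tau$, defines an element of $\Hc$ under $Q$ supported in $(\tau,T]$. Its stochastic integral under $Q$ agrees with the one under almost every conditional law. To see this, use \eqref{char} and pass to a $Q$-a.s.\ convergent subsequence in \eqref{Bc}.

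Insert this element in \eqref{weak}, multiplied by the indicator of an arbitrary set of $\Fc_\tau$. We may replace $\zeta_t$ by $\zeta_\tau$, since their difference is $\Fc_\tau$-measurable. There are countably many test triples. Hence, for $Q$-a.e.\ $\tilde\omega$, the triple $(y,z,u)(\tilde\omega\otimes_\tau\cdot)$ is square integrable and is a fixed point of \eqref{weak} for $\pi'(\tilde\omega)$. By uniqueness,
\[
J(\pi'(\tilde\omega))=\E^Q[\zeta_\tau|\Fc_\tau](\tilde\omega)=\E^Q[y^\pi_\tau|\Fc_\tau](\tilde\omega).
\]

(c) Whether an $\F$-adapted process stopped at $\tau$ is a local martingale depends only on the restriction of the law to $\Fc_\tau$. So $\theta^\P=\theta^{\P'}$ a.e.\ on $(0,\tau]$, and by \eqref{Bc} the continuous martingale parts agree up to $\tau$. For the BSDEJ with data $(\tau,\eta)$, the relations \eqref{weak} with test triples restricted to $(0,\tau]$ involve only $\Fc_\tau$-measurable variables. The fixed point $(y,z,u)$ on $(0,\tau]$ is therefore the same under $\P$ and $\P'$. So is the quantity in (c), which is the conditional expectation given $\Fc_\sigma$ of $\eta+\int_\sigma^\tau f^\P_s(y_s,z_s,u_s)ds$. \qed

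\end{document}
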